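# Regular orbits of linear groups of type A via companion matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\le\Gamma\mathrm L(V)$ be almost quasisimple, with layer of type $\mathrm{PSL}_n(q)$ acting absolutely irreducibly in defining characteristic. M. Lee showed that $G$ has a regular orbit unless $V$ belongs to an explicit list. We give a short proof that needs no computer. Its main tool is a single eigenspace bound, valid for all modules and all elements, obtained by writing an element in rational canonical form.

## 1. Introduction

An orbit of a group $G\le\Gamma\mathrm L(V)$ is *regular* if its vectors have trivial stabiliser. For irreducible $G$, such an orbit exists exactly when the primitive affine group $VG$ has a base of size 2. We call $G$ *almost quasisimple* if its layer $E(G)$ is quasisimple and $G/F(G)$ is almost simple.

For these groups, the coprime case of the regular orbit problem was settled by Liebeck, Goodwin, Köhler and Pahlings (see [3]). Guralnick and Lawther [2] solved the corresponding problem for simple algebraic groups. Building on their methods, Lee [5, Theorem 1.1] obtained the following result, which we reprove.

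**Theorem 1.1.** *Let $V$ be a $d$-dimensional space over $\mathbb F_{p^f}$. Let $G\le\Gamma\mathrm L(V)$ be almost quasisimple with $E(G)/Z(E(G))\cong\mathrm{PSL}_n(q)$, where $q=p^e$. Suppose that $V$ is the absolutely irreducible $E(G)$-module of highest weight $\lambda$, and put $k=f/e$. Then $G$ has a regular orbit on $V$, unless $(\lambda,n,k)$ appears in Table 1, up to duality and field twists.*

| $\lambda$ | $n$ and $k$ |
|---|---|
| $\lambda_1$ | all |
| $2\lambda_1$ ($p\ge3$) | $k\le2$ |
| $\lambda_2$ | $n=4$, $k\le4$; $n=5,6$, $k\le3$; $n\ge7$, $k\le2$ |
| $\lambda_1+\lambda_{n-1}$ | $n=3$, $k\le2$; $n\ge4$, $k=1$ |
| $\lambda_3$ | $n=6$, $k\le3$; $n=7,8,9$, $k=1$ |
| $\lambda_4$ | $n=8$, $k=1$ |
| $3\lambda_1$ ($p\ge5$) | $n=2,3$, $k=1$ |
| $2\lambda_2$ ($p\ge3$), $\lambda_1+\lambda_2$ ($p=3$) | $n=4$, $k=1$ |
| $(1+p^a)\lambda_1$, $\lambda_1+p^a\lambda_{n-1}$ ($0<a<e$) | $k=1$ |
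| $(1+p^{e/2})\lambda_1$ | $k=1/2$ |
| $(1+p^{e/2})\lambda_2$ | $n=4$, $k=1/2$ |
| $2(1+p^{e/2})\lambda_1$ ($p\ge3$) | $n=2$, $k=1/2$ |
| $(1+p^{e/3}+p^{2e/3})\lambda_1$ | $n=2,3$, $k=1/3$ |
| $(1+p^{e/4}+p^{e/2}+p^{3e/4})\lambda_1$ | $n=2$, $k=1/4$ |

*Table 1. The possible exceptions.*

**Corollary 1.2.** *If moreover $G\le\mathrm{GL}(V)$, and $V$ is not a twist of the natural module or its dual, then $G$ has a base of size at most 5.*

Indeed, $G$ has a regular vector in $V\otimes\mathbb F_{p^{5f}}$, and its five components form a base.

**Remark 1.3.** Table 1 merges the two tables of [5], including their restrictions on $k$. Those tables also carry notes on the base sizes of the exceptional modules. These supplement the theorem, and we do not reprove them beyond Corollary 1.2.

As in [5] and much earlier work, we show that fixed spaces of elements of prime order cannot cover $V$. The proof in [5] uses generation by conjugates, lists of the modules of dimension below $n^3$, weight nets for the individual modules, and GAP and Mathematica. We use none of these. Three things replace them.

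* A leading-term argument bounds the eigenspaces of semisimple and unipotent elements at once (Proposition 3.1).
* Subgroups of prime order are counted with an absolute constant (Proposition 3.4).
* The parameter $k$ is kept throughout, so subfields and extension fields need no separate theory.

Sections 2 and 3 contain the quoted results and the tools. Section 4 reduces the case $n\ge3$ to one inequality, which is applied to restricted modules in Section 5 and to tensor products in Section 6. Section 7 treats $n=2$. Section 8 constructs regular vectors in six modules.

## 2. Background

Write $Q=q^k$, $\mathbb F=\mathbb F_Q$, $K=\overline{\mathbb F}_p$, $W=K^n$, $\overline V=V\otimes K$, $E=E(G)$ and $H=\mathrm{PGL}_n(q)$. The letter $r$ denotes a prime. Since $G/F(G)$ is almost simple, $C_G(E)\le F(G)$ is nilpotent.

Weights are integer vectors of a fixed sum, and a weight is *nonzero* if it is not constant. We count weights with multiplicity. We quote the following results.

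**(B1)** (Steinberg [8].) Write $\lambda=\sum_{i<e}p^i\lambda^{(i)}$ with each $\lambda^{(i)}$ $p$-restricted. Then $\overline V=\bigotimes V(\lambda^{(i)})^{(p^i)}$, and distinct sequences give non-isomorphic $\mathrm{SL}_n(q)$-modules.

Consequently $(\lambda^{(i)})$ has period $\gcd(e,f)$, and the denominator of $k$ divides the number $u$ of nontrivial factors. Let $\mathbb F_s$ be the field of definition of $V$, so that $s\ge q^{1/u}$.

**(B2)** (Suprunenko [9].) If $\lambda$ is restricted, every dominant $\mu\preceq\lambda$ is a weight of $V(\lambda)$.

**(B3)** (Seitz [7, 8.6].) Let $\lambda=a\lambda_i+b\lambda_j$ be restricted, with $i<j$ and $ab\ne0$. Then $\lambda-\alpha_i-\dots-\alpha_j$ has multiplicity $j-i$ if $p\mid a+b+j-i$, and $j-i+1$ otherwise.

**(B4)** ([1, §§2.5, 4.9].) An automorphism of $\mathrm{PSL}_n(q)$ of order $r$ outside $H$ is a field, graph-field or graph automorphism. Those of the first two kinds in a given coset of $H$ form one $H$-class, with centraliser $\mathrm{PGL}_n(q^{1/r})$ or $\mathrm{PGU}_n(q^{1/2})$. Graph involutions correspond to nondegenerate symmetric or alternating forms, up to scalars.

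A field or graph-field class therefore has size at most $\frac74q^{(n^2-1)(1-1/r)}$, where $\frac74$ may be replaced by $\frac43$ if $n=2$. There are at most $q^{\binom n2-1}$ graph involutions of alternating type, and at most $q^{\binom{n+1}2-1}$ others.

**(B5)** ([4, Proposition 1.3].) For $r=2,3$, the group $\mathrm{Aut}(\mathrm{PSL}_n(q))$ has fewer than $2(1+q^{-1})q^{n^2-1-n(n-1)/r}$ elements of order $r$.

### 2.1. Types of elements

For non-scalar $x\in\mathrm{GL}_n(K)$, let $W=\bigoplus J_i$ be the cyclic decomposition given by the invariant factors. The *type* of $x$ is the partition $\pi$ with parts $\pi_i=\dim J_i$, in decreasing order. Put
$$m=\pi_1,\qquad \nu=\sum(\pi_i-1),\qquad \delta=n(n-1)-2\sum_{i<j}\pi_j,\qquad \Delta=\delta+m-1.$$
If $(a_i)$ is the conjugate partition, then $\delta=n^2-\sum a_i^2$ and $a_1=n-\nu$. Hence
$$m-1\le\nu,\qquad \delta\ge n\nu,\qquad \delta\ge2\nu(n-\nu).\tag{2.1}$$
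Let $\pi'$ be $\pi$ with its last part lowered by 1. Then $x$ has an invariant hyperplane of type $\pi'$, and $\delta(\pi')=\delta-2\nu$. Thus for $n\ge3$,
$$\frac{\delta(\pi')}{(n-1)(n-2)}\ge\frac{\delta(\pi)}{n(n-1)}.\tag{2.2}$$
We display functions of $\pi$ as vectors, listing types in increasing lexicographic order.

| $n$ | types | $\nu$ | $\delta$ | $\Delta$ |
|---|---|---|---|---|
| 3 | $21,\ 3$ | 1, 2 | 4, 6 | 5, 8 |
| 4 | $21^2,\ 2^2,\ 31,\ 4$ | 1, 2, 2, 3 | 6, 8, 10, 12 | 7, 9, 12, 15 |
| 5 | $21^3,\ 2^21,\ 31^2,\ 32,\ 41,\ 5$ | 1, 2, 2, 3, 3, 4 | 8, 12, 14, 16, 18, 20 | 9, 13, 16, 18, 21, 24 |

Let $c=c_V(\pi)$ be the least codimension of an eigenspace on $\overline V$ of an element of type $\pi$. It is unchanged by twisting or dualising $V$. For fixed $x$, let $\mathcal E(A)$ be the largest dimension of an eigenspace on $A$. Triangularising $x$ on $B$ gives the familiar bound (compare [6, Lemma 3.7])
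$$\mathcal E(A\otimes B)\le\mathcal E(A)\dim B.\tag{2.3}$$

## 3. Techniques

Cut $\{1,\dots,n\}$ into consecutive *blocks* of sizes $\pi_1,\pi_2,\dots$, and let $w$ rotate each block by one place. Order weights lexicographically. For an $S_n$-orbit $\Omega$ of weights, put
$$c_\Omega=\#\{\mu\in\Omega:\ \mu>w\mu\ \text{ or }\ \mu>w^{-1}\mu\}.$$

**Proposition 3.1.** *We have $c_V\ge\sum c_\Omega$, summed with multiplicity over the orbits of weights of $V$.*

*Proof.* Write $x$ as a direct sum of companion matrices. It is then the product of a lower unitriangular matrix and a monomial matrix inducing $w$. So $x$ maps $\overline V_\mu$ bijectively to $\overline V_{w\mu}$, modulo weights below $w\mu$.

Let $\theta\in K^\times$. If $\mu>w\mu$, apply $x-\theta$ to $\overline V_\mu$. If $\mu>w^{-1}\mu$, apply it to $\overline V_{w^{-1}\mu}$. Either way, every nonzero vector of $\overline V_\mu$ is the leading term of a vector in the image of $x-\theta$. The rank of $x-\theta$ is therefore at least the total dimension of these weight spaces. ∎

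Let $\ell_1,\ell_2,\ell$ be the numbers of blocks of size 1, of size 2 and of size at least 3. Let $w'$ be the product of the $\ell$ long cycles of $w$.

**Lemma 3.2.**

1. *The orbits of $\pm(a,0,\dots,0)$ with $a\neq0$, $\pm(1,1,0,\dots,0)$, $\pm(2,1,0,\dots,0)$ and $(1,0,\dots,0,-1)$ have, respectively,*
$$c_\Omega=\nu,\qquad \delta/2-\nu+\ell,\qquad \delta-2\nu+2\ell+\ell_2,\qquad \delta-\nu.$$
2. *We have $c_\Omega\ge\frac12\mathrm{mov}(w)+\frac16\mathrm{mov}(w')$, where $\mathrm{mov}$ counts moved points of $\Omega$.*
3. *If $n\ge5$ and the weights in $\Omega$ do not have $n-1$ equal entries, then $c_\Omega\ge\frac23|\Omega|\,\delta/(n(n-1))$.*

*Proof.* A weight constant on every block is not counted by $c_\Omega$. Otherwise read its first nonconstant block cyclically, and call a run of equal entries a *valley* if both neighbours are larger. The weight is uncounted exactly when a valley begins at the first position. So if this block has size $b$ and $v$ valleys, a proportion $v/b$ of its rotations is uncounted. Negation does not change $v$.

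(1) The first orbit has one uncounted weight per block. In the others, placing two given entries in blocks $i<j$ leaves $\pi_j$ uncounted. Placing both in one block of size $b\ge3$ leaves $b-2$, $2b-4$ and $b-1$ uncounted, respectively. For $b=2$ it leaves 1.

(2) If $b=2$ then $v/b=\frac12$. If $b\ge3$, break ties at random, which cannot decrease $v$. A random cyclic arrangement of $b$ distinct numbers has $b/3$ valleys on average. So $c_\Omega$ counts at least $\frac23$ of the weights moved by $w'$, and half of the other weights moved by $w$.

(3) We prove the inequality for the right side of (2). The orbit $\Omega$ maps equivariantly onto the set of $j$-subsets for some $2\le j\le n-2$, so it suffices to treat that set. For $j=2$ or $n-2$, counting fixed pairs reduces the claim to
$$\tbinom{\ell_1}2+\tfrac12\ell_2(\ell_1+\ell_2+1)\le\sum_{i<i'}\pi_{i'}.$$
The right side is at least $\binom{\ell_1}2+\ell_2(\ell_1+\ell_2-1+2\ell)$, and $\ell_1+\ell_2+4\ell\ge3$, so this holds.

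For other $j$, split the point $n$ off its block. This does not increase the number of moved subsets. Now separate the subsets according to whether they contain $n$, and use induction and (2.2). ∎

Part (2) gives the following bounds for nonzero orbits.

* For $n=3$: $c_\Omega\ge(\frac13,\frac23)|\Omega|$.
* For $n=4$: $c_\Omega\ge(2,2,4,4)$ if $|\Omega|=6$, and $c_\Omega\ge(5,6,8,8)|\Omega|/12$ if $|\Omega|\ge12$.
* For $n=5$: $c_\Omega\ge(12,14,20,20,20,20)$ if $|\Omega|\ge30$.

With (1) and (3), these show that every nonzero orbit has $c_\Omega\ge\nu$.

For exterior powers we need a little more. Let $\kappa_{j,n}$ be the minimum over all types of $n(n-1)c/\delta$ for $\Lambda^jW$.

**Lemma 3.3.**

1. *For $\Lambda^2W$ we have $c\ge\delta/2-\sum\lfloor\pi_i/2\rfloor$. In particular $\kappa_{2,n}\ge\binom{n-1}2$.*
2. *For $\Lambda^3W$ with $n\le10$ we have $c\ge(n-3)\delta/6$.*
3. *We have $\kappa_{j,n}\ge\kappa_{j,n-1}+\kappa_{j-1,n-1}$.*

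*Proof.* Part (3) follows from (2.2), on filtering $\Lambda^jW$ by the invariant hyperplane.

Let $J$ be cyclic of dimension $b$, generated by $v$. The cokernel of $x-\theta$ on $\Lambda^jJ$ is spanned by the vectors $x^{i_1}v\wedge\dots\wedge x^{i_j}v$, with integer exponents taken up to translation. Each $x^iv$ is a combination of its $b$ predecessors, and also of its $b$ successors. If an exponent is further than $b/2$ from the mean of the others, one of these substitutions lowers the variance of the exponents. Such vectors may therefore be discarded.

It follows that $\mathcal E(\Lambda^2J)\le\lfloor b/2\rfloor$. Also $\mathcal E(\Lambda^3J)$ is at most the number $\epsilon_b$ of positive integer pairs $(\alpha,\beta)$ with $2\alpha+\beta\le b$ and $\alpha+2\beta\le b$:
$$\epsilon_1,\dots,\epsilon_{10}=0,0,1,1,3,4,6,8,11,13.$$
Expanding $\Lambda^j(\bigoplus J_i)$ and using (2.3) with $\mathcal E(J_i)=1$, we obtain (1) and
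$$\mathcal E(\Lambda^3W)\le\sum_i\epsilon_{\pi_i}+\sum_{i<j}\Big(\tbinom{\pi_j}2+\min\big\{\tbinom{\pi_i}2,\lfloor\tfrac{\pi_i}2\rfloor\pi_j\big\}\Big)+\sum_{i<j<l}\pi_j\pi_l.$$
Subtract six times this, term by term, from
$$6\tbinom n3-(n-3)\delta=\sum_i\pi_i(\pi_i-1)+\sum_{i<j}\pi_j(4\pi_i+2\pi_j-6)+\sum_{i<j<l}\pi_l(2\pi_i+4\pi_j).$$
A triple leaves $2\pi_l(\pi_i-\pi_j)$. The only negative remainders come from pairs with $\pi_i$ even and $\pi_i-\pi_j\in\{1,2\}$, and these equal $-\pi_j(3-\pi_i+\pi_j)$.

Fix $i$, and let $j$ be the first index with $\pi_j<\pi_i$. For $l>j$, the triple $(i,j,l)$ covers any deficit of $(i,l)$. A deficit of $(i,j)$ is $2,6,2,4$ for $(\pi_i,\pi_j)=(2,1),(4,3),(4,2),(6,4)$. It is covered by the remainder $2,6,6,6$ of the single term $i$. This proves (2). ∎

We turn to counting. Let $\Gamma$ be $G$ modulo scalars. By Schur's lemma, $\Gamma$ embeds in $\mathrm{Aut}(\mathrm{PSL}_n(q))\times\mathrm{Aut}(\mathbb F)$. The *contribution* of a subgroup $\langle x\rangle\le\Gamma$ of order $r$ is the proportion of nonzero vectors fixed by some lift of $x$ to $G$. Such a lift has order $r$. If the sum $\Sigma$ of all contributions is less than 1, then $G$ has a regular orbit. Put $D=k(d-1)$.

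If $x$ is linear, it has at most $\gcd(r,Q-1)$ lifts of order $r$. If its eigenspaces have codimension at least $c$, it contributes at most $\gcd(r,Q-1)Q^{-c}$.

If $x=(a,\sigma)$ with $\sigma\ne1$, each lift of order $r$ fixes $Q^{d/r}$ vectors, and two lifts differ by a scalar of norm 1. The contribution is then at most
$$2(1-2^{-r})\,q^{-D(1-1/r)}.\tag{3.1}$$
Here $a\in H$ is possible only if $\sigma$ is trivial on $\mathbb F_s$.

Write $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$, where the terms come from subgroups of $H$, other linear subgroups, and nonlinear subgroups. Set
$$g(\pi)=kc(\pi)-\Delta(\pi),\qquad S=\sum_\pi q^{-g(\pi)}.$$

**Proposition 3.4.** *We have $\Sigma_1\le\frac74S$. Moreover, the orders of the semisimple subgroups of $H$ of prime order and type $\pi$ sum to at most $\frac65q^\Delta$.*

*Proof.* Such a semisimple subgroup $\langle x\rangle$ determines an algebra $A=\mathbb F_q[\hat x]=\prod\mathbb F_{y_i}$, where $\hat x\in\mathrm{GL}_n(q)$ is a lift. It lies in $T=A^\times/\mathbb F_q^\times$. The ratio of two chosen eigenvalues is a character of $T$ that is nontrivial on $x$. So at most $|T[r]|/r$ subgroups of order $r$ give rise to $A$. Summing over $r$, their orders total at most $|T|$.

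The classes of algebras of type $\pi$ correspond to the classes of the group $X$ of dimension-preserving permutations of the eigenspaces, and $N(A)/C(A)$ is the corresponding centraliser in $X$. Also $C(A)=\prod\mathrm{GL}_{b_i}(y_i)$ for suitable $b_i$. By the class equation in $X$, the sum $\sum_A|T|$ is at most the largest value of
$$\frac{|H|}{\prod|\mathrm{PGL}_{b_i}(y_i)|}=q^\Delta\frac{\psi_n(q)}{\prod\psi_{b_i}(y_i)},\qquad\text{where }\psi_b(y)=\prod_{j=2}^b(1-y^{-j}).$$
Either $A$ is a field or we may take $\hat x^r=1$. So apart from at most one factor $\mathbb F_q$, which $\psi_n(q)$ absorbs, $A$ consists of at most $y-2$ copies of one field $\mathbb F_y$. The fraction is thus at most $\big(1-\frac{y-2}{y(y-1)}\big)^{-1}\le\frac65$.

Put $\varphi_j=\prod_{i=1}^j(1-q^{-i})$. The unipotent class with $m_i$ Jordan blocks of size $i$ has size
$$q^\delta\varphi_n\Big/\prod\varphi_{m_i}\ \le\ q^\Delta(q\varphi_\infty)^{1-m}.\tag{3.2}$$
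Dividing by $p-1$, we get at most $0.37q^\Delta$ subgroups if $q\ge3$, and at most $1.74q^\Delta$ if $q=2$. For $q=2$, the only type shared by unipotent and semisimple elements of prime order is $(2^{n/2})$, and its unipotent class has size at most $q^\Delta/2$. ∎

We have $\sum_\pi y^{\nu}\le\prod_{i\ge1}(1-y^i)^{-1}-1$. This is below $2.47,\ 0.79,\ 0.46,\ 0.17$ at $y=\frac12,\frac13,\frac14,\frac18$. Hence
$$S\le\begin{cases}0.46&\text{if }g\ge2\nu,\\ 0.31&\text{if }g\ge\nu+3,\\ 0.27&\text{if }g\ge\nu+1\text{ and }q\ge3,\\ 0.17&\text{if }q^g\ge8^\nu.\end{cases}\tag{3.3}$$

## 4. Proof of Theorem 1.1, I: First steps

From now on $(\lambda,n,k)$ is not in Table 1. We postpone the following modules to Section 8:

* $4\lambda_1$ with $n=2$, and $3\lambda_1$ with $n=4$, both with $k=1$;
* the *orthogonal* modules, namely $2\lambda_1$ and $(1+p^{e/2})\lambda_1$ with $n=2$, and $\lambda_2$ with $n=4$;
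* $(1+p^{e/2})\lambda_1$ with $n=3$ and $k=3/2$.

In Sections 4–6 we assume $n\ge3$. Call a nonzero restricted weight *large* unless, up to duality, it is $\lambda_j$, $2\lambda_1$, $\lambda_1+\lambda_{n-1}$, $\lambda_1+\lambda_2$, $3\lambda_1$, or $2\lambda_2$ with $n=4$. For $n\ge5$, call an orbit *big* if the multiplicities of the entries of its weights form a partition with at least three parts, other than $(n-2,1,1)$. A big orbit has size at least $3\binom n3$.

**Lemma 4.1.** *Let $\lambda$ be large.*

1. *If $n=3$, then $p\ge3$ and $V$ has at least 15 nonzero weights, and at least 18 if it is self-dual.*
2. *If $n=4$, then $V$ has 24 weights lying in orbits of size at least 12, and a further nonzero orbit.*
3. *If $n\ge5$, then $V$ has a big orbit. Its other nonzero weights number at least $2n$ and add at least $2\nu$ to $\sum c_\Omega$.*

*Proof.* After dualising, normalise $\lambda$ to have entry sum $j$ with $0\le j\le n/2$. We use (B2) throughout.

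Let $j=0$. The roots are weights. For $n\ge5$, $\lambda$ dominates $(1,1,0,\dots,0,-1,-1)$. For $n=4$ it dominates $(1,1,-1,-1)$, and also $(2,0,-1,-1)$ or its dual. For $n=3$ it dominates $(2,0,-2)$, which gives 18 nonzero weights.

Let $j\ge1$, so that $(1^j,0^{n-j})$ is a weight.

* If $\lambda$ has no negative entry, then $j\ge4$ and $\lambda\succeq(2,1^{j-2},0,\dots,0)$.
* If it has a negative entry and $n-j\ge4$, then $\lambda\succeq(1^{j+1},0,\dots,0,-1)$.
* If it has a negative entry and $n-j\le3$, then some entry exceeds 1, since otherwise its dual is a partition of $n-j$. Hence $\lambda\succeq(2,1^{j-1},0^{n-j-1},-1)$.

These weights give (2), and the big orbit in (3). For the rest of (3) with $j\ge2$, use the orbit of $(1^j,0^{n-j})$ and Lemma 3.2(3), adding the orbit of $(2,0^4)$ if $n=5$.

Finally let $j=1$ and $n\ne4$. If $\lambda$ is the weight just displayed, then $(1,0,\dots,0)$ has multiplicity at least 2 by (B3). Otherwise $\lambda$ supplies an extra orbit. This completes (1) and (3). ∎

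In particular, a nontrivial restricted module other than $W$, $W^*$ and, for $n=4$, $\Lambda^2W$ has dimension at least $6$, $10$ or $\binom n2$, according as $n=3$, $n=4$ or $n\ge5$. Put
$$Y=q^{D-(n^2+n-2)},\qquad z=k(d-\sqrt d)-n^2+1.$$
Parts (2) and (3) below use two ideas from [5, §2]: shifting tensor factors and pairing weight spaces.

**Proposition 4.2.**

1. *If $Y\ge243$, then $\Sigma_3\le4.1(1+q^{-1})Y^{-1/2}$.*
2. *Field and graph-field automorphisms act linearly only if they permute the tensor factors. If $z>0$, they add at most $\frac74e\,q^{-z/2}$ to $\Sigma_2$, or twice this if $V$ is self-dual.*
3. *Graph involutions act linearly only if $V$ is self-dual. They add at most $2\gcd(2,q-1)q^{-3}\le\frac14$ to $\Sigma_2$.*

*Proof.* (1) Measure contributions in units of $(1+q^{-1})Y^{-1/2}$. By (3.1) and (B5), the prime 2 contributes at most 3, and the prime 3 at most $3.52\,q^{-(n-1)/3}Y^{-1/6}<0.89$.

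Let $r\ge5$. If $a\notin H$ then $q\ge32$, and by (B4) these subgroups contribute at most $\frac72e\,q^{-8/5}Y^{-3/10}<0.02$. If $a\in H$ then $D\ge rD_0$, where $D_0=(d-1)\log_qs$. The dimension bounds above, or $D_0\ge(n^u-1)/u$ if $u\ge2$, give $D_0\ge\frac23\binom n2+2$. These subgroups therefore contribute at most
$$\frac2{1+q^{-1}}\sum_{r\ge5}q^{\binom n2-(r/2-1)D_0}\le\frac{2q^{-3}}{(1+q^{-1})(1-q^{-4})}<0.18.$$

(2) If such an automorphism $\phi$ of order $r$ acts linearly, then $\overline V=M\otimes M^\phi\otimes\dots\otimes M^{\phi^{r-1}}$ by (B1). By Schur's lemma, $\phi$ is a multiple of the cyclic shift. Its eigenspaces have codimension at least $(1-1/r)(d-d^{1/r})$. Now use (B4) and $\sum_{r\mid e}r\le e$. Both kinds of involution occur only if $V$ is self-dual.

(3) Let $d^*$ count the nonzero weights, where for $n=4$ we count only those in orbits of size at least 12. Over $K$, a non-alternating symmetric form has an orthonormal basis. Its involution then negates weights, so its eigenspaces have codimension at least $d^*/2$.

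An alternating form gives a perfect matching $i\leftrightarrow i'$, and its involution fixes $\mu$ only if $\mu_i+\mu_{i'}$ is constant. The largest entries, say $b$ of them, must then be matched with the smallest. For $n\ge6$, the proportion of an orbit for which this happens is at most
$$\frac{b!}{(n-1)(n-3)\cdots(n-2b+1)}\le\frac25.$$
For $n=4$ it is at most $\frac13$. So the codimension is at least $\frac3{10}d^*$, or $\frac13d^*$ if $n=4$.

By (B4), the claim follows if $kd^*\ge\max\{18,2n(n-1)\}$. This holds for large self-dual weights by Lemma 4.1. It holds for $\lambda_1+\lambda_{n-1}$, $\lambda_{n/2}$ and $2\lambda_2$ because we are outside Table 1.

If $u\ge2$, every factor is self-dual of dimension at least 6. We apply the estimate to one factor and use (2.3), so that $k$ is replaced by a number at least $6^{u-1}/u\ge3$. This suffices unless $n=4$ and all factors are twists of $\Lambda^2W$. In that case use the product of two factors, which has $d^*\ge24$, and note that $6^{u-2}k\ge1$. ∎

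Thus $G$ has a regular orbit whenever $Y\ge243$ and
$$\tfrac74S+\Sigma_2+4.1(1+q^{-1})Y^{-1/2}<1.\tag{4.1}$$

## 5. Proof of Theorem 1.1, II: $p$-restricted modules

**Proposition 5.1.** *Let $\lambda$ be restricted. Then $\Sigma<1$, except possibly in these cases:*

1. *$\lambda=\lambda_2$ and $(n,q,k)=(7,2,3)$;*
2. *$\lambda=\lambda_1+\lambda_3$ and $(n,q,k)=(4,2,2)$;*
3. *$\lambda=\lambda_1+\lambda_2$, $n=4$, $p\ne3$ and $k=1$;*
4. *$\lambda=\lambda_1+\lambda_2$, $n=5$, $p=3$ and $k=1$.*

*Proof.* Section 3, with (B2) and (B3), gives the following bounds.

**(a)** For $\lambda_2$ use Lemma 3.3(1). If $k\ge3$ it gives $g\ge\delta/2-3\nu$ when $m\ge3$, and $g\ge\delta/2-3\nu-1$ when $m=2$.

**(b)** For $2\lambda_1$ we have $c\ge\delta/2+\ell$.

**(c)** For $\lambda_1+\lambda_{n-1}$ we have $c\ge\delta-\nu$ and $d\ge n^2-2$.

**(d)** For $\lambda_3$ with $n\le10$ use Lemma 3.3(2). Lemma 3.3(3) then gives $\kappa_{4,8}\ge56$, $\kappa_{4,9}\ge102$ and $\kappa_{3,11}\ge141$. Inductively, $\kappa_{3,n}\ge(n-1)(n+3)$ for $n\ge11$. For $\lambda_j$ with $4\le j\le n/2$ and $n\ge10$, Lemma 3.2(3) gives $c\ge\frac{14}9\delta$.

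**(e)** For $\lambda_1+\lambda_2$ and $3\lambda_1$ with $n\ge6$ we have $c\ge\delta-2\nu+2\ell+\ell_2+\lceil\frac{n-2}9\delta\rceil$. If $p=2$, the weight $\lambda_3$ has multiplicity 2, and $c\ge\frac{2(n+1)}9\delta$. For $n=5$, the orbits of $3\lambda_1$, $\lambda_1+\lambda_2$ and $\lambda_3$ give $\nu$, $(7,10,12,13,14,14)$ and $(3,4,6,6,7,7)$.

**(f)** For large $\lambda$, Lemma 4.1 gives $kc\ge(6,10)$, $(11,14,18,19)$ and $(14,18,24,26,26,28)$ for $n=3,4,5$. For $n\ge6$ it gives $c\ge\frac{n-2}3\delta+2\nu$. When $k\ge2$, the same bounds hold for $3\lambda_1$ with $n=3,4$, and for $\lambda_1+\lambda_2$ and $2\lambda_2$ with $n=4$. We include these modules in (f).

Substituting the least admissible $k$ and $q$, and using (2.1) and (3.3), yields Table 2. Self-dual modules occur only in the rows marked †, where $\Sigma_2\le\frac14$. Elsewhere $\Sigma_2=0$. Every row satisfies (4.1).

| | case | $g\ge$ | $S\le$ | $Y\ge$ |
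|---|---|---|---|---|
| (a) | $n=5$ | 3, 3, 8, 6, 7, 8 | 0.29 | $2^8$ |
| | $n=6,7$, $k\ge4$ | 5 | 0.44 | $2^{16}$ |
| | $n=7$, $k=3$, $q\ge3$ | 2, 3, 2, 6, 6, 4, 8, 6, 5, 6, 8, 6, 6, 6 | 0.29 | $3^6$ |
| | $n=8$ | 3, 5, 5, 3, then 7 (17 types) | 0.45 | $2^{11}$ |
| | $n\ge9$ | $\nu+3$ | 0.31 | $2^{17}$ |
| (b) | $n=3$ | 1, 4 | 0.35 | $3^5$ |
| | $n\ge4$ | $\nu+1$ | 0.27 | $3^9$ |
| (c) | $n=3$ † | 4, 4 | 0.17 | $2^8$ |
| | $n=4$, $(q,k)\ne(2,2)$ † | $k(5,6,8,9)-\Delta$ | 0.17 | $2^8$ |
| | $n=5$ † | 5, 7, 8, 8, 9, 8 | 0.17 | $2^{16}$ |
| | $n\ge6$ † | $3\nu$ | 0.17 | $2^{26}$ |
| (d) | $\lambda_3$, $n=7$ | 3, then 6 (13 types) | 0.33 | $2^{14}$ |
| | $\lambda_3$, $n=10$ | see below | 0.46 | $2^{11}$ |
| | $\lambda_3$, $n\ge11$; $\lambda_4$, $n=9$ | $2\nu$ | 0.46 | $2^{34}$ |
| | all others † | $3\nu$ | 0.17 | $2^{36}$ |
| (e) | $3\lambda_1$, $n=5$ | 2, 3, 4, 4, 3, 1 | 0.26 | $5^6$ |
| | $\lambda_1+\lambda_2$, $n=5$, $(p,k)\ne(3,1)$ | 4, 5, 8, 7, 7, 4 | 0.18 | $2^{11}$ |
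| | $n=6$, $q\ge3$ | 3, 5, 4, 4, 5, 5, 4, 4, 3, 1 | 0.47 | $3^9$ |
| | $n\ge7$, $q\ge3$ | $\nu+1$ | 0.27 | $3^{22}$ |
| | $n\ge6$, $q=2$ | $2\nu$ | 0.46 | $2^{29}$ |
| (f) | $n=3$, $Q>3$ † | $k(6,10)-\Delta$ if large, else 1, 2 | 0.24 | $5^4$ |
| | $n=4$ † | 4, 5, 6, 4 | 0.18 | $2^9$ |
| | $n=5$ † | 5, 5, 8, 8, 5, 4 | 0.17 | $2^{11}$ |
| | $n\ge6$ † | $3\nu$ | 0.17 | $2^{31}$ |

*Table 2. The restricted modules.*

For $\lambda_3$ with $n=10$ we have $g\ge\lceil\delta/6\rceil-m+1$, and Lemma 3.2(2) gives $g(2,1^8)\ge9$. So $g\ge7$ for 34 of the 41 types. The other types are $31^7$, $2^21^6$, $41^6$, $2^31^4$, $321^5$, $51^5$ and $(10)$, with $g\ge4,5,5,6,6,6,6$.

The table omits case (f) with $n=Q=3$. There $S\le\frac49$, $\Sigma_2\le\frac4{27}$ and $\Sigma_3=0$, so again $\Sigma<1$. ∎

**Proposition 5.2.** *We also have $\Sigma<1$ in the four remaining cases.*

*Proof.* (1) The involution classes have sizes $8001$, $2480310$ and $29763720$, with $c\ge5,8,9$. They contribute less than $0.62$. The semisimple elements have $m\ge3$, so they contribute less than $0.26$ by Proposition 3.4 and the third row of Table 2. Nonlinear subgroups have order 3, and contribute less than $0.09$ by (3.1) and (B5).

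(2) The involutions of $H$ contribute at most $105\cdot4^{-5}+210\cdot4^{-6}<0.16$. The semisimple elements have types $2^2,31,4$ and contribute at most $\frac65\cdot\frac5{16}=\frac38$. Also $\Sigma_2\le\frac14$ and $\Sigma_3\le(316+2^5+2^9)\cdot3\cdot2^{-14}<0.16$.

In (3) and (4) we have $\Sigma_2=0$. Each $\sigma$ determines the coset $aH$, so
$$\Sigma_3\le\tfrac72\sum_{r\mid e}q^{-(d-n^2)(1-1/r)}.$$
By (3.2), unipotent classes have size at most $q^\delta/(1-q^{-1})$.

Let $x$ be semisimple of order $r$, with eigenspaces $A,B,\dots$ on $W$ of decreasing dimensions $a,b,\dots$. Then $\overline V$ is a sum of pieces indexed by the cubic monomials in these letters. Two pieces in the same eigenspace share no quadratic factor. If $r$ is odd, they also cannot have the form $X^2Z$ and $Y^2Z$.

(3) The pieces $A^3$, $A^2B$ and $ABC$ have dimensions $(a^3-a)/3$, $a^2b$ and $2ab\dim C$.

* For the first two types, $\mathcal E\le11,10$, and $\mathcal E\le9,8$ if $r$ is odd.
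* For type $31$, an eigenspace has dimension at most $4+2$ if it contains $ABC$, and at most 7 otherwise.
* For type $4$, an eigenspace contains either one piece $XYZ$ and at most two pieces $X^2Y$, or at most four pieces $X^2Y$. So $\mathcal E\le4$.

Thus semisimple elements have $g\ge(2,1,1,1)$, and $g\ge(4,3,1,1)$ if $r$ is odd. All elements have $c\ge(7,10,12,14)$ by Lemma 3.2(1).

If $p\ge5$, the semisimple, unipotent and nonlinear contributions are at most $0.77$, $0.1$ and $0.01$.

If $p=2$, then $W\otimes\Lambda^2W=\overline V\oplus\Lambda^3W$. A transvection is conjugate to a transposition matrix, so its fixed space on $V$ has codimension $10-1=9$. Involutions therefore contribute at most $2q^{-3}+q^{-2}$. For $q\ge4$ the three contributions are at most $0.63$, $0.1$ and $0.22$. For $q=2$ each element has one lift, so the semisimple bound may be divided by 3, and $\Sigma\le0.475+0.5$.

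(4) Here $c\ge(10,14,18,19,21,21)$. Unipotent elements have $m\le3$ and contribute at most $0.204(3/q)^2$. The two involution classes have sizes at most $\frac32q^8$ and $\frac{27}{16}q^{12}$, with eigenspace dimensions $(20,10)$ and $(16,14)$. They contribute at most $0.376(3/q)^2$.

Let $r\ge5$. For type $41$, an eigenspace has at most two pieces involving $A$, of total dimension at most 5, and at most three others, each of dimension 1. So $c\ge22$. For type $5$, it has at most five pieces $X^2Y$ and at most two pieces $XYZ$. These use one and three of the ten pairs of letters, and no pair is used twice. So $c\ge24$. Hence $g\ge(1,1,1,1,1,0)$.

If $q\le9$ then $r\nmid q-1$, and we may divide the bound of Proposition 3.4 by 5. This gives less than $0.38$ for $q=9$. For $q=3$ only the last two types occur, giving $0.32$.

If $q\ge27$, the first five types contribute less than $0.23$. A subgroup of type $5$ contributes at most $5q^{-24}$, since its eigenspaces have dimension at most $d/5$. In the proof of Proposition 3.4 we may thus replace $|T|$ by $5^4+\frac57|T|<0.72|T|$, and here $\sum|T|\le|H|<q^{24}$. So this type contributes less than $0.72$.

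Since $\Sigma_3<0.02$, we have $\Sigma<1$ for every $q$. ∎

## 6. Proof of Theorem 1.1, III: Tensor product modules

**Proposition 6.1.** *If $u\ge2$, then $Y\ge243$ and (4.1) holds.*

*Proof.* Here $q\ge2^u$. Let the factors be $V_i$, of dimensions $d_i$. Call a factor *natural* if it is a twist of $W$ or $W^*$.

*Two natural factors.* Applying (2.3) to each pair of cyclic summands gives $c\ge n^2-\sum_{i,j}\min(\pi_i,\pi_j)=\delta$. We have $k\ge2$ if $n=3$, and $k\ge\frac32$ otherwise. So $g\ge(3,4)$ for $n=3$, $g\ge(2,3,3,3)$ for $n=4$, and $g\ge\frac32\nu$ for $n\ge5$. Hence $S\le0.17$. Also $Y\ge2^9$, $z\ge3$, and $V$ is not self-dual. The left side of (4.1) is at most $0.3+0.44+0.23$.

*Two factors, with $V_1$ not natural.* Outside Table 1 we have $kd_2\ge n$. Use (2.3) and Lemma 3.2.

* If $n\ge5$, then $c_{V_1}\ge\delta/3$, so $g\ge\frac73\nu$.
* If $n=3$, then $c_{V_1}\ge(2,4)$, so $g\ge(1,4)$.
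* If $n=4$, then $c_{V_1}\ge(2,2,4,4)$. For $k\ge1$ we also have $c\ge6c_{V_2}\ge6\nu$, so $g\ge(1,3,4,3)$. For $k=\frac12$ we have $kd_2\ge5$, so $g\ge(3,1,8,5)$.

Thus $S\le0.29$, and $Y\ge2^{10}$. The factors can be interchanged only if $d_1=d_2$, in which case $z\ge7$. So $\Sigma_2\le0.09$, and (4.1) holds.

*At least three factors.* The previous cases show that $c_{V_1\otimes V_2}\ge\delta$. Hence $kc\ge h\delta$, where $h=kd_3\cdots d_u$. If $h\ge\frac53$, then $g\ge\nu$, $Y\ge2^{10}$ and $z\ge4$. The left side of (4.1) is then at most $0.3+0.17+0.15$.

Otherwise $u=3$, $k=\frac13$, the factors are natural and $n\le4$. By Table 1, $n=4$. Then $g\ge(1,\frac53,\frac43,1)$, $Y\ge2^9$ and $z=\frac{11}3$. The left side is at most $0.61+0.12+0.21$. ∎

## 7. Proof of Theorem 1.1, IV: The case $n=2$

**Proposition 7.1.** *If $n=2$ and $V$ was not postponed in Section 4, then $\Sigma<1$.*

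*Proof.* The weights have multiplicity 1, so $c\ge\lfloor d/2\rfloor$ by Proposition 3.1. By (B1), we have $q\ge5$ and one of the following holds:

* (α) $k\lfloor d/2\rfloor\ge4$, and so $D\ge6$;
* (β) $(d,k)=(6,1)$, $(7,1)$ or $(32,\frac15)$, and so $kc\ge3$, $D\ge5$ and $Q=s$;
* (γ) $(d,k)=(8,\frac23)$.

The group $H$ has at most $q^2$ involutions and at most $q^2/2$ unipotent subgroups of odd prime order. Its other subgroups of prime order lie in its $q^2$ cyclic maximal tori. Each torus contains at most $\omega$ of them, where $\omega$ is the larger of the numbers of odd primes dividing $q-1$ and $q+1$.

In (α) and (β), a field automorphism of order $r$ acting linearly has $k(d-d^{1/r})\ge6$. Put $y_r=q^{1-1/r}$. By (B4), (3.1) and the proof of Proposition 4.2(2), the subgroups inducing field automorphisms contribute at most
$$\sum_{r\mid e}\Big(\tfrac43r\,y_r^{-3}+\tfrac83(r-1)y_r^{-2}\Big)<0.4.$$
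This sum is empty for $q=5,7$, and is largest for $q=8,9$.

In (α) we have $\Sigma_1\le\frac74q^{-1}$. At most $rq^2$ elements $a\in H$ satisfy $a^r=1$. If such an $a$ occurs in a nonlinear element of order $r$, then $D\ge2r$. So these nonlinear subgroups contribute at most $\frac32(q^2+1)q^{-3}+7q^{-2}$. With $\Sigma_1$, this is below $0.95$ for $q\ge5$, and below $0.52$ for $q\ge8$.

In (β) there are no such nonlinear subgroups. A subgroup of $H$ contributes at most $2q^{-3}$, and a unipotent one at most $q^{-3}$. So $\Sigma_1\le(\frac52+2\omega)/q$. This is below $0.65$ for $q=7$ and at most $0.5$ for $q\ge9$. The values $q=5,8$ do not occur.

In (γ) we have $q=s^3$ and $Q=s^2$. Elements of odd prime order in $H$ have $c\ge5$. For unipotent elements this follows from (2.3), as $W\otimes W$ has Jordan blocks of sizes 3 and 1. For semisimple elements, view the weights as the vertices of a cube. Four weights in one eigenspace would be alternate vertices, which forces $r=2$.

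For $s\ge3$, the contributions are therefore bounded as follows.

| subgroups | bound |
|---|---|
| order 2 in $H$ | $2s^{-2}<0.23$ |
| odd order in $H$ | $(\frac12+3\omega)s^{-4}<0.05$ |
| cyclic shifts | $s^2(s^4+s^2+1)(s^{-8}+2s^{-12})<0.13$ |
| nonlinear, order 2 | $(s^6+1)(s+1)s^{-8}<0.45$ |
| nonlinear, odd order (so $q\ge512$) | $\frac83e\,q^{-10/9}<0.03$ |

For $s=2$, the first four rows contain at most $63,64,84,64$ subgroups. If $G$ is linear, then $\Sigma\le\frac{63}{256}+\frac{3\cdot64}{1024}+\frac{18\cdot84}{4096}<1$. Otherwise $C_G(E)$ contains a nonlinear element, because $|\mathrm{Out}(E)|$ is odd. Being nilpotent, it contains no scalar of order 3. Lifts are then unique, and $\Sigma\le(63+16+84+64)/256<1$. ∎

## 8. Proof of Theorem 1.1, V: Explicit vectors

**Lemma 8.1.** *Let a cyclic group act semilinearly on $\mathbb P^j(\mathbb F_s)$. In suitable coordinates, every point fixed by one of its nonlinear elements of prime order is defined over a proper subfield. There are at most $\sum_{i=0}^j(s/2)^i$ such points, and none if $s$ is prime.*

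*Proof.* These elements generate a subgroup acting faithfully on $\mathbb F_s$. By Galois descent it acts coordinatewise in some basis. At most half of the elements of $\mathbb F_s$ lie in proper subfields. ∎

**Proposition 8.2.** *If $k=1$ and $(\lambda,n)=(4\lambda_1,2)$ or $(3\lambda_1,4)$, then $G$ has a regular orbit.*

*Proof.* Here $p\ge5$. It suffices to find a binary quartic and a quaternary cubic whose spans have trivial stabiliser in $\mathrm{P\Gamma L}_n(q)$.

Since $\mathrm{PGL}_2(q)$ is regular on $\mathbb F_{q^3}\setminus\mathbb F_q$, an irreducible binary cubic has stabiliser isomorphic to $\mathrm{Aut}(\mathbb F_{q^3})$. The linear part has order 3 and fixes at most two points of $\mathbb P^1(\mathbb F_q)$. As $q/2>2$, Lemma 8.1 gives a point with trivial stabiliser. Multiplying the cubic by the corresponding linear form gives the quartic.

For the second module we use the classical correspondence between nodal cubic surfaces and six points on a conic. Multiply the quartic by an irreducible quadratic to get a squarefree sextic with trivial stabiliser. Identify $\mathbb P^1$ with a smooth conic $A(x_1,x_2,x_3)=0$, and choose a cubic form $B(x_1,x_2,x_3)$ cutting out the sextic.

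Since $A$ and $B$ meet transversally, $(0:0:0:1)$ is the only singular point of $x_4A+B=0$. A symmetry fixes this point, and so preserves the conic and the six points. It is therefore linear, and after scaling it fixes $x_1,x_2,x_3$. As $A\nmid B$, it also fixes $x_4$. ∎

For the remaining modules, write $V=V_0\otimes_{\mathbb F_s}\mathbb F$ and $Q=s^t$. The irreducible $\mathbb F_pE$-submodules of $V$ are the spaces $V_0\otimes\beta$. So each element of $G$ has the form $a\otimes\beta\sigma$, where $a\in\Gamma\mathrm L(V_0)$ normalises $E$, $\beta\in\mathbb F^\times$ and $\sigma\in\mathrm{Aut}(\mathbb F)$.

For $U\le V_0$, an injective linear map $v:U^*\to\mathbb F$ may be viewed as a vector of $U\otimes\mathbb F$. If $a\otimes\beta\sigma$ fixes $v$, then $aU=U$, and $v$ intertwines $a$ with $\beta\sigma$. Let $Z$ be the kernel of the trace $\mathbb F\to\mathbb F_s$. Note that $\beta\sigma$ preserves $Z$ only if $\beta\in\mathbb F_s$.

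**Proposition 8.3.** *If $V$ is orthogonal, then $G$ has a regular orbit.*

*Proof.* Here $V_0$ is the natural module for $\Omega_3(s)$, $\Omega_4^-(s)$ or $\Omega_6^+(s)$, the map $a$ is a semisimilarity, and $t\ge\max\{3,d-1\}$. Take $U=v_0^\perp$, where $v_0\neq0$ is singular. A similarity fixing $U$ pointwise is trivial. So it suffices to choose $v$ such that its stabiliser has $\sigma=1$ and $\beta\in\mathbb F_s$.

The map $\beta\sigma$ preserves $L=v(U^*)$ and its hyperplane $L'=v((U/\langle v_0\rangle)^*)$. It also preserves the quadric induced on $L'$.

*Suppose $t\ge d$.* We claim that some point $\langle\xi\rangle$ of $\mathbb P(\mathbb F/\mathbb F_s)$ has trivial stabiliser in $\mathrm{Aut}(\mathbb F)$. The linear subgroup of order $r\mid t$ has eigenspaces of dimension at most $t/r$. So linear elements fix at most $2$, $s+2$ or $\sum_{r\mid t}(s^{t/r}-1)$ points, according as $t=3$, $t=4$ or $t\ge5$. Lemma 8.1 leaves at least $s/2$, $\frac34s^2+\frac12s$ or $\frac78s^{t-2}$ points, and it leaves all seven if $(s,t)=(2,4)$. Since $s\ge5$ when $t=3$, the claim follows.

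Choose $v$ with $L=\langle1,\xi,\dots,\xi^{d-2}\rangle$ and $L'=\langle1,\xi,\dots,\xi^{d-3}\rangle$. As $\xi$ has degree $t\ge d$, we have $\{\eta:\eta L'\subseteq L\}=\langle1,\xi\rangle$. This space is $\sigma$-invariant, so $\sigma=1$. The degree of $\beta$ over $\mathbb F_s$ then divides both $d-1$ and $d-2$, so $\beta\in\mathbb F_s$.

*Suppose $t=d-1$.* Take $L'=Z$. We need a quadric of the correct type on $Z$ with trivial stabiliser in $\mathrm{Aut}(\mathbb F)$.

If $d=6$, there are $\frac12s^4(s^2+1)(s^3-1)>\frac12s^9$ hyperbolic quadrics. Lemma 8.1 excludes at most $10(s/2)^9$. A linear element of order 5 has type $(4)$ on $Z$, so by Lemma 3.2(1) its eigenspaces on quadratic forms have dimension at most 3. It excludes at most $4(s^2+s+1)$ more, and some quadric remains.

If $d=4$ and $s\ge3$, use the coordinates of Lemma 8.1 on $Z$. Minimal polynomials of primitive elements of $\mathbb F_{s^2}$ give at least two anisotropic quadrics not defined over a proper subfield. The linear subgroup of order 3 preserves at most one.

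If $d=4$ and $s=2$, the choice $L'=Z$ works when $G$ is linear. Otherwise $C_G(E)$ contains a nonlinear 3-element, because $|\mathrm{Out}(E)|=2$. Being nilpotent, it contains no scalar of order 7. The maps $\beta\sigma$ that occur then form a group of order 3, and we choose for $L'$ a hyperplane that it moves. ∎

**Proposition 8.4.** *If $\lambda=(1+p^{e/2})\lambda_1$, $n=3$ and $k=3/2$, then $G$ has a regular orbit.*

*Proof.* Here $q=s^2$, $t=3$, and we may take $V_0$ to be the space of hermitian forms on $\mathbb F_q^3$. Put $B(x,y)=x_1\bar y_2+x_2\bar y_3$ and
$$U=\{\gamma x_1\bar x_1+\mathrm{Tr}(\alpha B(x,x)):\ \gamma\in\mathbb F_s,\ \alpha\in\mathbb F_q\}.$$
The determinant of this form is $-\gamma\alpha\bar\alpha$. So in $\mathbb P(U)$, the forms of rank 1 make up the point $\alpha=0$, and those of rank 2 make up the line $\gamma=0$.

Thus $\beta\sigma$ preserves a line of $\mathbb P(\mathbb F)$ and a point off it, both of which we may prescribe. Take the line to be $Z$. Of the $s^2$ points off it, at most one is fixed by the linear subgroup of order 3. By Lemma 8.1, one of them has trivial stabiliser in $\mathrm{Aut}(\mathbb F)$. With this choice, $\sigma=1$ and $\beta\in\mathbb F_s$.

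An element fixing $v$ is now given by a linear or antilinear substitution $\tau$ of $\mathbb F_q^3$ preserving $B(x,x)$ and $x_1\bar x_1$. If $\tau$ were antilinear, it would swap the two radicals $\langle e_1\rangle$ and $\langle e_3\rangle$ of $B$, and could not preserve $x_1\bar x_1$. So $\tau$ is linear and preserves $\langle e_1\rangle$, $\langle e_3\rangle$ and $\langle e_2,e_3\rangle$. Since $B(\tau e_2,\tau e_2)=0$, it is diagonal. Its entries satisfy $\tau_1\bar\tau_1=\tau_1\bar\tau_2=\tau_2\bar\tau_3=1$. Hence $\tau$ is a scalar of norm 1, which acts trivially on $V_0$. ∎

Propositions 5.1, 5.2, 6.1, 7.1 and 8.2–8.4 together prove Theorem 1.1.
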